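\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\IF}{\widehat{\mathbb{IF}}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\KB}{\mathsf{kern\mbox{-}bias}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the bias and variance bounds for stable higher-order influence function estimators}
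\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable higher-order influence function (sHOIF) estimators are $U$-statistics whose kernels contain an inverse Gram matrix computed from the same sample. \citet{LL} gave bounds on their bias and variance. The existing arguments deal with the dependence by combinatorial enumeration. We give a short proof with no enumeration. Bounded complex weights turn each $U$-statistic into the expectation of a product of sample means. The bias bound then follows from one telescoping identity and the matrix Bernstein inequality, and the variance bound from the Efron--Stein inequality. The resulting bias bound is sharper than the original. We also show that the original statement needs two corrections: an upper limit on the order, and one more term in the variance bound.
\end{abstract}

\section{Introduction}

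\emph{Higher-order influence functions} (HOIFs), due to \citet{RLTV}, reduce the bias of a doubly robust estimator by means of $U$-statistics of increasing order. These involve the inverse $\Omega$ of the Gram matrix of $k$ basis functions. \citet{LMNR} estimated $\Omega$ from a separate sample, so that it can be treated as fixed. \citet{LMR} found in simulations that computing it from the estimation sample is numerically more stable. The price is that every term of the $U$-statistic then depends on all $n$ observations.

Theorem 1 of \citet{LL} bounds the bias and variance of these same-sample, or sHOIF, estimators. Their bias argument expands every inverse in a Neumann series, sorts the terms by degree, cancels the low degrees through binomial identities, and counts what remains. Their variance argument is left to a supplement. The most recent treatment we know of is \citet{LLGL}, which supersedes that paper and uses M\"obius inversion on partition lattices together with graph counting. For order $m\asymp\log n$ and $k\lesssim n/\log^3n$, it bounds the bias and variance of a statistic that differs from the estimator by $o_{\P}(n^{-1/2})$. It also establishes asymptotic normality.

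\subsection{Motivation and contributions}

The combinatorics in both papers comes from the interplay between the distinct indices of a $U$-statistic and the unrestricted indices inside the Gram matrix. We remove the restriction to distinct indices at the outset, by an exact identity. After that, norm inequalities suffice.

\begin{itemize}
\item \underline{The proof}: The only outside results needed are the matrix Bernstein and Efron--Stein inequalities. There are no partitions, graphs or binomial identities, and no series is truncated.
\item \underline{The bounds}: Theorem \ref{thm:main} is nonasymptotic and covers every order $m\geq2$ with $k(m+\log n)\leq c_0n$. Its bias bound does not need $L_\infty$-stability of the basis. Corollary \ref{cor:LL} deduces the theorem of \citet{LL}.
\item \underline{Corrections}: That theorem is false as printed. It puts no upper limit on $m$, and its variance bound omits a term $\|\hat a-a\|_2^2/n$ that comes from order two. Appendix \ref{app:examples} gives a counterexample for each point. Their assumption on the sample Gram matrix also has to be read as a truncation; see Remark \ref{rem:ass}.
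\end{itemize}

The weights are borrowed from harmonic analysis. \citet[Lemma 1]{OOS} use bounded complex variables with mean one and vanishing higher moments to extract the multilinear part of a polynomial. The density we use is a factor of a Riesz product. The same moment sequence, as a formal symbol, is the singleton umbra that \citet{DGS} apply to unbiased estimation. Our telescoping identity is a two-sided form of the geometric sum in \citet{LMNR}. Independent copies of observations and resolvent identities already appear in the variance calculation of \citet{LL}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|Z\|_p=(\E\|Z\|^p)^{1/p}$. For a function $h$ of the covariates, $\|h\|_p=\|h(X)\|_p$. The symbol $\top$ denotes transposition without conjugation. Constants $c,C>0$ depend only on the constant $B$ of Section \ref{sec:ass} and may change from line to line. The operator $\U_{n,j}$ averages a kernel over all ordered $j$-tuples of distinct observations. In this average, matrices computed from the whole sample keep their observed values.

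\subsection{The setup and the estimators}

Let $O_i=(X_i,A_i,Y_i)$, $1\leq i\leq n$, be i.i.d.\ with $A_i\in\{0,1\}$. Put $a(x)=1/\P(A=1\mid X=x)$ and $b(x)=\E[Y\mid X=x,A=1]$. Their estimates $\hat a,\hat b$ come from another sample and are regarded as fixed, with errors
\[
\eps_a=\|\hat a-a\|_2,\qquad \eps_b=\|\hat b-b\|_2 .
\]
Given basis functions $z(x)\in\mathbb{R}^k$, set $z_i=z(X_i)$ and
\[
Q_i=A_iz_iz_i^\top,\qquad u_i=(A_i\hat a(X_i)-1)z_i,\qquad v_i=A_i(Y_i-\hat b(X_i))z_i .
\]
Let $\Sigma=\E Q_1$, $\Omega=\Sigma^{-1}$, $\hS=n^{-1}\sum_{i=1}^nQ_i$ and $K_k(x,x')=z(x)^\top\Omega z(x')$. Up to sign, $(\E u_1)^\top\Omega\,\E v_1$ is the part of the bias of the doubly robust estimator of $\E[b(X)]$ that the basis can capture. With $\hO$ the inverse of $\hS$, made precise in \eqref{eq:trunc}, the sHOIF statistics are
\begin{equation}\label{eq:def}
\IF_j=\U_{n,j}\Big[u_1^\top\hO\prod_{s=3}^j\big\{(\hS-Q_s)\hO\big\}\,v_2\Big],\qquad \IF_{2\to m}=\sum_{j=2}^m\IF_j .
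\end{equation}
\citet{LL} denote them by $\IF_{j,j,k}(\hO)$ and $\IF_{(2,2)\to(m,m),k}(\hO)$. The kernel estimation bias is
\[
\KB_{m,k}=\E\,\IF_{2\to m}-(\E u_1)^\top\Omega\,\E v_1 .
\]

\subsection{Plan}

Section \ref{sec:ass} states the assumptions and introduces the weights. Section \ref{sec:main} states the bounds, Section \ref{sec:ext} extends them to general bilinear forms, and Section \ref{sec:disc} concludes. The bias bound is proved in Appendix \ref{app:bias} and the variance bound in Appendix \ref{app:var}.

\section{Assumptions and warm-up: $U$-statistics as products of means}\label{sec:ass}

Fix a constant $B\geq2$.

\begin{assumption}[Outcome and nuisance functions]\label{ass:1}
$|Y|\leq B$, $|\hat b|\leq B$, and both $a$ and $\hat a$ take values in $[1+1/B,B]$.
\end{assumption}

\begin{assumption}[Basis]\label{ass:2}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item $\sup_xK_k(x,x)\leq Bk$.
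\item The spectrum of $\Sigma$ lies in $[2/B,B]$.
\item $\|\E[K_k(\cdot,X)Ah(X)]\|_\infty\leq B\|h\|_\infty$ for all bounded $h$. Equivalently, $\E[A|K_k(x,X)|]\leq B$ for almost every $x$.
\end{enumerate}
\end{assumption}

Throughout, we take
\begin{equation}\label{eq:trunc}
\hO=\hS^{-1}\ \text{ if }\lambda_{\min}(\hS)\geq1/B,\qquad \hO=0\ \text{ otherwise}.
\end{equation}

\begin{remark}[Relation to the original assumptions]\label{rem:ass}
\citet{LL} also assume that the spectrum of $\hS$ is bounded away from zero. This cannot hold almost surely, since $\hS=0$ when no unit is treated, so a convention such as \eqref{eq:trunc} is needed. On samples that satisfy their condition, \eqref{eq:def} is their estimator. Part (iii) is their $L_\infty$-stability condition, read for the kernel $K_k$, as it is used in their proofs and stated in \citet{LLGL}. We do not need their assumption that $\hat a$ and $\hat b$ are consistent.
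\end{remark}

Replacing $z$ by $\Sigma^{-1/2}z$ and $\hO$ by $\Sigma^{1/2}\hO\Sigma^{1/2}$ leaves \eqref{eq:def} unchanged, so from now on $\Sigma=I$. Since $\P(A=1\mid X)\geq1/B$, we have
\begin{gather}
\|z_1\|^2\leq Bk,\qquad \E[z_1z_1^\top]\preceq BI,\qquad \E\big[|z_1^\top z_2|\ \big|\ X_1\big]\leq B^2,\label{eq:z}\\
\hO\in\{\hS^{-1},0\},\qquad\|\hO\|\leq B^2,\qquad \hO=\hS^{-1}\text{ whenever }\|I-\hS\|\leq1/2 .\label{eq:W}
\end{gather}
Also $\E u_1=\E[z(\hat a-a)/a]$ and $\E v_1=\E[z(b-\hat b)/a]$. The Cauchy--Schwarz inequality and \eqref{eq:z} therefore give $\|\E u_1\|\leq C\eps_a$ and $\|\E v_1\|\leq C\eps_b$.

Let $g_1,\dots,g_n$ be i.i.d.\ copies of $2e^{\mathrm{i}\vartheta}$, independent of the data, where $\vartheta$ has density $(1+\cos\vartheta)/2\pi$ on $[0,2\pi]$. Then
\[
|g_i|=2,\qquad \E g_i=1,\qquad \E g_i^p=0\quad(p=2,3,\dots).
\]
We write $\E_g$ for expectation over the weights alone, and $\E$ for expectation over everything.

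\begin{lemma}\label{lem:weights}
Let $j\leq n/2$, and let $M_1,\dots,M_j$ be matrix-valued functions of conformable sizes. They may depend on the data but not on the weights. Then
\[
\U_{n,j}\big[M_1(O_1)\cdots M_j(O_j)\big]=\kappa_j\,\E_g\prod_{s=1}^j\Big\{\frac1n\sum_{i=1}^ng_iM_s(O_i)\Big\},\qquad \kappa_j=\frac{n^j(n-j)!}{n!}\leq2^j .
\]
\end{lemma}

\begin{proof}
Expand the product. The expectation $\E_g[g_{i_1}\cdots g_{i_j}]$ is $1$ if the indices are distinct and $0$ otherwise.
\end{proof}

The weighted means that will occur are
\[
\bar g=\frac1n\sum_{i=1}^ng_i,\quad \bar u=\frac1n\sum_{i=1}^ng_iu_i,\quad \bar v=\frac1n\sum_{i=1}^ng_iv_i,\quad \Xi=\frac1n\sum_{i=1}^ng_i(I-Q_i).
\]
Put $\Delta=I-\hS$ and $\rho=\|\Xi\|+\|\Delta\|$.

\begin{lemma}\label{lem:size}\leavevmode
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item $\P(\rho\geq s)\leq4k\exp\{-c\min(s,s^2)\,n/k\}$ for all $s>0$.
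\item $\|\rho\|_p\leq C\sqrt{k(p+\log k)/n}$ if $p\geq1$ and $k(p+\log k)\leq4n$.
\item $\|\bar u-\bar g\,\E u_1\|_4+\|\bar v-\bar g\,\E v_1\|_4\leq C\sqrt{k/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the weights. The matrix Bernstein inequality \citep[Theorem 1.6]{Tropp} states that independent centered complex $k\times k$ matrices $Z_i$, with $\|Z_i\|\leq\lambda$ and with both $\|\sum\E Z_iZ_i^*\|$ and $\|\sum\E Z_i^*Z_i\|$ at most $\nu$, satisfy
\[
\P\big(\|\textstyle\sum Z_i\|\geq s\big)\leq2k\exp\{-s^2/(2\nu+2\lambda s/3)\}.
\]
We have $\|I-Q_i\|\leq Bk$ and $\E(I-Q_i)^2\preceq\E Q_i^2\preceq BkI$. So the inequality applies to $\Xi$ and to $\Delta$ with $\lambda=\nu=4Bk/n$, which proves (i).

By (i), $\rho$ is stochastically dominated by $\sqrt V+V$, where $V=Ck(\xi+\log4k)/n$ and $\xi$ is standard exponential. Since $\|\xi\|_p\leq p$, (ii) follows.

For independent centered vectors of norm at most $\lambda$, expanding the fourth power gives $\E\|\sum_{i=1}^nZ_i\|^4\leq3n^2\lambda^4$. Taking $\lambda=C\sqrt k/n$ proves (iii).
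\end{proof}

\section{sHOIF estimators of arbitrary order}\label{sec:main}

\subsection{The idea}

For scalars $x\neq0$ and $w$,
\[
w\sum_{q=0}^{m-2}(1-xw)^q=\frac{1-(1-xw)^{m-1}}{x}.
\]
Changing $w$ therefore changes the left side only by terms with $m-1$ factors of the form $1-xw$. This is algebra, and it holds whether or not $w$ depends on the data. It suggests comparing $\IF_{2\to m}$, sample by sample, with the unbiased statistic that uses the true $\Omega$. The obstacle is that a single factor $I-Q_s\hO$ has norm of order $k$. Lemma \ref{lem:weights} replaces each such factor by a mean, whose norm is at most $C\rho$.

\subsection{Bias and variance bounds}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:1} and \ref{ass:2} there are constants $c_0,C>0$, depending only on $B$, such that the following hold whenever $m\geq2$ and $k(m+\log n)\leq c_0n$.
\begin{enumerate}[label={\normalfont(\roman*)}]
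\item The kernel estimation bias satisfies
\[
|\KB_{m,k}|\leq\Big(\eps_a+\sqrt{k/n}\Big)\,\eps_b\,\Big\{\frac{Ck(m+\log k)}{n}\Big\}^{(m-1)/2}.
\]
Assumption \ref{ass:2}(iii) is not needed for this part.
\item For $2\leq j\leq m$,
\[
\var[\IF_j]\leq\frac{C}{4^jn}\Big\{\frac kn+\eps_b^2+\one\{j=2\}\,\eps_a^2\Big\}.
\]
Summing standard deviations, $\var[\IF_{2\to m}]\leq Cn^{-1}(k/n+\eps_a^2+\eps_b^2)$.
\end{enumerate}
\end{theorem}

To put this in the original form, let $w=(\hat a-1)/a$ and
\[
\omega=\big(\|w\|_2\|\hat b-b\|_\infty\big)\wedge\big(\|w\|_\infty\|\hat b-b\|_2\big).
\]

\begin{corollary}[Theorem 1 of \citealp{LL}, corrected]\label{cor:LL}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, with $k\lesssim n/\log^2n$ and $m\gtrsim\sqrt{\log n}$. Suppose that $km\leq c_1n$, where $c_1>0$ is a small constant depending only on $B$. Then, for large $n$,
\begin{align*}
|\KB_{m,k}|&\lesssim\Big(\frac{km}n\Big)^{\left\lceil\frac{\lceil(m-1)/2\rceil-1}2\right\rceil\vee1}\Big\{\|w\|_2\,\eps_b+\Big\|\frac{\hat a-a}a\Big\|_2\eps_b+\omega\Big\},\\
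\var[\IF_j]&\lesssim\frac1n\Big\{\frac kn+\omega\Big\}\qquad(3\leq j\leq m),\\
\var[\IF_2]+\var[\IF_{2\to m}]&\lesssim\frac1n\Big\{\frac kn+\omega+\eps_a^2\Big\}.
\end{align*}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies for large $n$ if $c_1\leq c_0/2$. Put $x=km/n$. Then
\[
\frac{k(m+\log k)/n}{x^{3/5}}\leq x^{2/5}+\frac{(k/n)^{2/5}\log n}{m^{3/5}}\leq c_1^{2/5}+O\big((\log n)^{-1/10}\big).
\]
For small $c_1$ and large $n$, part (i) thus gives $|\KB_{m,k}|\leq C\eps_b\,x^{3(m-1)/10}$. The exponent in the corollary equals $\lfloor m/4\rfloor\vee1$, which is at most $3(m-1)/10$ once $m\geq6$. Finally, $w\geq B^{-2}$ everywhere. Hence $\eps_b\leq C\|w\|_2\eps_b$ and $\eps_b^2\leq C\eps_b\leq C\omega$.
\end{proof}

\begin{remark}[The two corrections]
The original statement lacks the condition $km\leq c_1n$ and the term $\eps_a^2$. Neither can be dropped; see Examples \ref{ex:1} and \ref{ex:2}. The condition allows every $m=o(\log^2n)$, including the orders $\sqrt{\log n}$ and $\log n$ used in the two earlier papers. The extra term is absorbed whenever $\eps_a^2\lesssim k/n+\omega$.
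\end{remark}

\section{Extension to general bilinear forms}\label{sec:ext}

\citet{LLGL} take $Q_i=z_iz_i^\top$, $u_i=A_iz_i$ and $v_i=Y_iz_i$, with $A$ and $Y$ bounded real variables. Their assumptions give \eqref{eq:z}, and \eqref{eq:trunc} gives \eqref{eq:W}, so our proofs apply. Omit the conditioning at the start of Appendix \ref{app:bias}, and use $\|\bar u\|_4\leq C\|A\|_\infty$ and $\|\bar v\|_2\leq C\|Y\|_2$. This yields the bias bound
\[
\|A\|_\infty\|Y\|_2\{Ck(m+\log k)/n\}^{(m-1)/2}.
\]
Appendix \ref{app:var}, with $\|\E u_1\|$ and $\|\E v_1\|$ in place of $\eps_a$ and $\eps_b$, bounds the variance by $C/n$. In their regime $m\asymp\log n$, the bias exponent is thus $(m-1)/2$ with base $Ckm/n$, compared with their $\lceil(m-1)/4\rceil$ with base $km/n$.

\section{Discussion}\label{sec:disc}

With bounded complex weights, the same-sample estimator can be analyzed by operator norms, much like its sample-split counterpart. Two questions remain for this method.
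\begin{enumerate}[label=(\arabic*)]
\item Operator norms introduce the $\log k$ in Theorem \ref{thm:main}(i), and they ignore cancellation within the remainder terms. This costs nothing in Corollary \ref{cor:LL}. For bounded $m$, which that statement excludes, it can matter: at $m=2$ we do not recover the rate $k/n$ in Proposition 1 of \citet{LL}.
\item We need $k\log n/n$ to be small. The numerical stability reported for $k$ comparable to $n$ is beyond the present argument.
\end{enumerate}

\appendix

\section{Proof of the bias bound}\label{app:bias}

The statistic $\IF_{2\to m}$ is linear in the $v_i$, with coefficients depending only on $(X_i,A_i)_{i\leq n}$. Conditioning on these variables, we may replace $v_i$ by $A_i(b-\hat b)(X_i)z_i$ without changing the bias. After this replacement,
\[
\|\bar v\|_2^2\leq4\|\E v_1\|^2+4\,\E\|v_1\|^2/n\leq C\eps_b^2 .
\]

\subsection{A telescoping identity}

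For $p,q\geq0$ and $M\in\{I,\hO\}$, define
\[
H_M(p,q)=\U_{n,p+q+2}\Big[u_1^\top\prod_{s=3}^{p+2}(I-Q_s)\;M\prod_{s=p+3}^{p+q+2}(I-Q_s\hO)\;v_2\Big].
\]
Put $r=m-1$. By \eqref{eq:W}, $\IF_{2\to m}=\sum_{q<r}H_{\hO}(0,q)$. Since $\E[I-Q_s]=0$, the sum $\sum_{p<r}H_I(p,0)$ has mean $(\E u_1)^\top\E v_1$.

A $U$-statistic is unchanged if we add an index on which its kernel does not depend. Add such an index $s$ to $H_{\hO}(p,q)-H_I(p,q)$, and write the middle factor as
\[
\hO-I=(I-Q_s)\hO-(I-Q_s\hO).
\]
This gives $H_{\hO}(p,q)-H_I(p,q)=H_{\hO}(p+1,q)-H_I(p,q+1)$, that is,
\[
H_{\hO}(p,q)-H_{\hO}(p+1,q)=H_I(p,q)-H_I(p,q+1).
\]
Sum over $p+q<r$. The left side telescopes in $p$ and the right side in $q$, so
\begin{equation}\label{eq:tele}
\IF_{2\to m}-\sum_{p<r}H_I(p,0)=\sum_{q<r}H_{\hO}(r-q,q)-\sum_{p<r}H_I(p,r-p).
\end{equation}
The left side has mean $\KB_{m,k}$. The right side consists of $2r$ terms $H_M(p,q)$ with $p+q=r$.

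\subsection{Bounding the remainder}

If $c_0\leq1/3$ then $r+2\leq n/2$, and Lemma \ref{lem:weights} gives, for $p+q=r$,
\[
H_M(p,q)=\kappa_{r+2}\,\E_g\big[\bar u^\top\Xi^pMG^q\bar v\big],\qquad G=\frac1n\sum_{i=1}^ng_i(I-Q_i\hO)=\bar g(I-\hO)+\Xi\hO .
\]
By \eqref{eq:W}, either $I-\hO=-\Delta\hO$, or else $\hO=0$ and $\|\Delta\|>1/2$. In both cases $\|G\|\leq C\rho$. H\"older's inequality and Lemma \ref{lem:size} now give
\[
\E|H_M(p,q)|\leq C^r\,\|\bar u\|_4\,\|\bar v\|_2\,\|\rho\|_{4r}^r\leq\Big(\eps_a+\sqrt{k/n}\Big)\eps_b\Big\{\frac{Ck(m+\log k)}n\Big\}^{r/2}.
\]
Since $2r\leq2^r$, Theorem \ref{thm:main}(i) follows from \eqref{eq:tele}.\qed

\section{Proof of the variance bound}\label{app:var}

\subsection{Replacing one observation}

Fix $j$ and put $\sigma=\sqrt{k/n}+\eps_b+\one\{j=2\}\eps_a$. By Lemma \ref{lem:weights}, $\IF_j=\kappa_j\E_gf$, where
\[
f=\bar u^\top\hO(D\hO)^{j-2}\bar v,\qquad D=\frac1n\sum_{i=1}^n(\bar g-g_i)Q_i=\Xi-\bar g\Delta .
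\]
Let $O_0$ be one more independent observation. A prime will mean that $O_0$ and $O_1$ have been exchanged, with the weights left in place. For a square-integrable symmetric function $Z$ of $O_1,\dots,O_n$, the Efron--Stein inequality states that $\var Z\leq\frac n2\E(Z-Z')^2$ \citep[Theorem 3.1]{BLM}. With Jensen's inequality, it gives $\var[\IF_j]\leq4^jn\|f-f'\|_2^2$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\|f-f'\|_2\leq C4^{-j}\sigma/n .
\end{equation}

\subsection{A good event}

Put $\Lambda=4B^2$ and $L=1+17\Lambda$. Define
\[
\calE_0=\Big\{\rho\leq\frac1{18L}\Big\},\qquad \calE=\calE_0\cap\Big\{\max_{0\leq i\leq n}\frac1n\sum_{l=0}^n|z_i^\top z_l|\leq\Lambda\Big\}.
\]
Given $X_i$, the $n$ variables $|z_i^\top z_l|/(Bk)$ with $l\neq i$ are independent, lie in $[0,1]$, and have mean at most $B/k$, by \eqref{eq:z}. Since $e^y\leq1+2y$ on $[0,1]$, their sum exceeds $3Bn/k$ with probability at most $e^{-Bn/k}$. The term $l=i$ adds at most $Bk/n\leq B$ to the average. Together with Lemma \ref{lem:size}(i), this shows that $\P(\calE^c)\leq Cne^{-cn/k}$.

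Off the good event a crude bound is enough. If $\hO\neq0$, the vectors $\zeta_i=A_i\hO^{1/2}z_i$ satisfy $n^{-1}\sum_i\zeta_i\zeta_i^\top=I$. By Cauchy--Schwarz, $\hO^{1/2}D\hO^{1/2}=n^{-1}\sum_i(\bar g-g_i)\zeta_i\zeta_i^\top$ then has norm at most $4$. So $|f|\leq Ck4^j$ on every sample, and
\begin{equation}\label{eq:bad}
\|\one_{(\calE\cap\calE')^c}(f-f')\|_2\leq Ck4^j\sqrt n\,e^{-cn/k}\leq C4^{-j}n^{-3/2}\leq C4^{-j}\sigma/n,
\end{equation}
because $n/k\geq(j+\log n)/c_0$ and $c_0$ is small.

For $\gamma\in\mathbb{C}^k$ write $[\gamma]=|z_0^\top\gamma|+|z_1^\top\gamma|$. If $\gamma$ is a symmetric function of the pairs $(O_i,g_i)$, $1\leq i\leq n$, then
\begin{equation}\label{eq:avg}
\big\|\one_\calE[\gamma]\big\|_2\leq C\|\one_{\calE_0}\gamma\|_2 .
\end{equation}
For $z_0$, this follows from \eqref{eq:z} and the independence of $z_0$ and $\one_{\calE_0}\gamma$. For $z_1$, symmetry lets us replace $|z_1^\top\gamma|^2$ by $n^{-1}\sum_{i=1}^n|z_i^\top\gamma|^2$ inside the expectation. On $\calE$ this is at most $\Lambda\|\gamma\|^2$. Indeed, $n^{-1}\sum_{i=1}^nz_iz_i^\top$ has the same norm as the symmetric matrix $(z_i^\top z_l/n)_{i,l=1}^n$, whose absolute row sums are at most $\Lambda$.

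\subsection{A generating function}

For complex $|t|\leq4$, put $h_i=1+t(g_i-\bar g)$. Then $|h_i|\leq17$ and $\sum_ih_i=n$. Let
\[
\Gamma=\Delta+tD=\frac1n\sum_{i=1}^nh_i(I-Q_i)=I-\frac1n\sum_{i=1}^nh_iQ_i .
\]
On $\calE_0$ we have $\hO=\hS^{-1}$ and $\|\Gamma\|\leq9\rho\leq1/(2L)$. There the function
\[
F(t)=\bar u^\top(I-\Gamma)^{-1}\bar v=\bar u^\top(\hS-tD)^{-1}\bar v
\]
is holomorphic in a neighborhood of $|t|\leq4$, and $f$ is its Taylor coefficient of order $j-2$.

Fix $t$ and work on $\calE\cap\calE'$. Put $\alpha=(I-\Gamma')^{-1}\bar u'$ and $\beta=(I-\Gamma)^{-1}\bar v$. Since $\Gamma'$ equals its transpose,
\[
F-F'=(\bar u-\bar u')^\top\beta+\alpha^\top(\Gamma-\Gamma')\beta+\alpha^\top(\bar v-\bar v').
\]
The three differences on the right are $g_1(u_1-u_0)/n$, $h_1(Q_0-Q_1)/n$ and $g_1(v_1-v_0)/n$. Separate the term $R=\bar u'^\top(\bar v-\bar v')$, which does not depend on $t$, and expand $\alpha$ and $\beta$ in geometric series. With $x_p=[(\Gamma')^p\bar u']$ and $y_q=[\Gamma^q\bar v]$, we obtain
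\begin{equation}\label{eq:diff}
n|R|\leq Cx_0,\qquad n|F-F'-R|\leq C\Big(\sum_{q\geq0}y_q+\sum_{p,q\geq0}x_py_q+\sum_{p\geq1}x_p\Big).
\end{equation}

\subsection{Two bounds on each term}

First, $x_p$ and $y_q$ grow at most geometrically. Let $\|\gamma\|_*=\max_{0\leq i\leq n}|z_i^\top\gamma|$. On $\calE\cap\calE'$, the row-sum bound gives
\[
\|\bar u'\|_*+\|\bar v\|_*\leq C,\qquad\|\Gamma\gamma\|_*\vee\|\Gamma'\gamma\|_*\leq(1+17\Lambda)\|\gamma\|_*=L\|\gamma\|_* .
\]
Thus $x_p\leq CL^p$ and $y_q\leq CL^q$. In each product $x_py_q$, apply this to the factor with the smaller index, taking $x_p$ when $p=q$. Then \eqref{eq:diff} becomes
\begin{equation}\label{eq:lin}
n|F-F'-R|\leq C\Big(\sum_{q\geq0}L^qy_q+\sum_{p\geq1}L^px_p\Big).
\end{equation}

Second, they decay geometrically in $L_2$. Use \eqref{eq:avg}, the bound $\|\Gamma\|\leq1/(2L)$ on $\calE_0$, and Lemma \ref{lem:size}(iii). For $x_p$, first exchange $O_0$ and $O_1$, which preserves the joint law. We get
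\begin{align*}
\|\one_\calE\,y_q\|_2&\leq C(2L)^{-q}\|\bar v\|_2\leq C(2L)^{-q}\big(\eps_b+\sqrt{k/n}\big),\\
\|\one_{\calE'}x_0\|_2&\leq C\|\bar u\|_2\leq C\big(\eps_a+\sqrt{k/n}\big),\\
\|\one_{\calE'}x_p\|_2&\leq C(2L)^{1-p}\|\one_{\calE_0}\Gamma\bar u\|_2\leq C(2L)^{-p}\sqrt{k/n}\qquad(p\geq1).
\end{align*}
For the last inequality, note that $\|\Gamma\bar u\|\leq2\|\Gamma\,\E u_1\|+\|\bar u-\bar g\,\E u_1\|$ on $\calE_0$. Given the weights, $\Gamma\,\E u_1$ is a mean of independent centered vectors. Since $\E(I-Q_1)^2\preceq BkI$, its second moment is at most $17^2Bk\|\E u_1\|^2/n\leq Ck/n$.

Inserting these bounds in \eqref{eq:lin} gives
\[
\|\one_{\calE\cap\calE'}(F-F'-R)\|_2\leq C\big(\eps_b+\sqrt{k/n}\big)/n,
\]
uniformly in $|t|\leq4$. The constant term $R$ affects the coefficient of order $j-2$ only when $j=2$, and then $\|\one_{\calE\cap\calE'}R\|_2\leq C\sigma/n$. Cauchy's formula on the circle $|t|=4$ and Minkowski's integral inequality therefore give
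\[
\|\one_{\calE\cap\calE'}(f-f')\|_2\leq C4^{-(j-2)}\sigma/n .
\]
With \eqref{eq:bad}, this proves \eqref{eq:goal}, and hence Theorem \ref{thm:main}(ii).\qed

\section{Why the two corrections are needed}\label{app:examples}

This appendix is not used in the proofs above. Let $X,A,Y$ be independent, with $\P(A=1)=1/4$ and $Y$ uniform on $\{-1,1\}$. Take $k=1$, $z\equiv2$, $\hat b=b=0$ and $\hat a=4(1+\eta)$ with $0\leq\eta\leq1$. Then $\Sigma=1$, $a=4$, and our assumptions hold with $B=8$. The variance bounds printed in \citet{LL} both read $O(n^{-2})$.

\begin{example}[The term $\eps_a^2$]\label{ex:1}
Let $\eta=1/\log n$, and let $m=2$ or $m\asymp\sqrt{\log n}$. Write $\IF_{2\to m}=\sum_i\tau_iA_iY_i$, where the $\tau_i$ depend only on $A_1,\dots,A_n$. Then
\[
\var[\IF_{2\to m}]=\E\sum_i\tau_i^2A_i\geq\frac1n\Big(\E\sum_i\tau_iA_i\Big)^2 .
\]
The sum $\sum_i\tau_iA_i$ is the same statistic in the model with $Y\equiv1$ and $\hat b=0$. In that model $\E u_1=2\eta$ and $\E v_1=1/2$, so by Theorem \ref{thm:main}(i) its mean is $\eta+O(n^{-1/2})$. The variance is therefore at least of order $\eps_a^2/n\asymp1/(n\log^2n)$.
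\end{example}

\begin{example}[The upper limit on $m$]\label{ex:2}
Let $\eta=0$, $m=n$ and $N=\sum_iA_i$. The event $n/8\leq N\leq n/3$ has probability tending to one. On it $Q_s\hO=A_sn/N$, and \eqref{eq:def} gives
\[
\IF_n=\frac{(1-n/N)^{N-2}}{(n-1)N}\Big\{3(N-1)+\frac{(n-N)^2}N\Big\}\sum_iA_iY_i .
\]
Since $|1-n/N|\geq2$ on this event, $\var[\IF_n]$ grows exponentially in $n$.
\end{example}

\end{document}
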